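\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sI}{\mathscr{I}}

\title{Hodge classes of ACM curves and their residual curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $C$ be an arithmetically Cohen-Macaulay curve on a smooth surface
$S\subset\bP^3(\bC)$, and let $I_{\alpha(C)}$ be the annihilator of its primitive
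cohomology class. Cifani, Pirola and Schlesinger proved that $\alpha(C)$ is perfect,
and that the forms of low degree in $I_{\alpha(C)}$ generate the ideal of $C$ when
$\deg S$ satisfies an explicit bound. We give a short proof of both statements, with
the same bound. One identity between \v{C}ech cochains shows that $I_{\alpha(C)}$ is
the sum of the ideals of the curves residual to $C$ in its own equations, and both
statements are read off from this. We also give a short proof that the class of a
smooth rational quartic on a smooth quartic surface is not perfect.
\end{abstract}

\maketitle

\section{Introduction}

Knowing that a Hodge class is algebraic does not tell us the equations of a cycle that
represents it. Movasati and Sert\"oz \cite{MS} proposed to look for these equations in
an ideal that depends only on the class. For a curve $C$ on a smooth surface
$S\subset\bP^3$, this is the annihilator $I_{\alpha(C)}$, in the polynomial ring, of
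the class $\alpha(C)$ of $C$ modulo the plane section (see Definition \ref{def}).
Write $I_C$ for the homogeneous ideal of $C$ and $J_S$ for the Jacobian ideal of $S$.
The questions of \cite{MS} concern two properties, which we formulate as in \cite{CPS}:
\begin{enumerate}
\item $C$ is \emph{reconstructed at level $m$} by $I_{\alpha(C)}$ if the forms of
degree $\le m$ in $I_{\alpha(C)}$ generate $I_C$;
\item $\alpha(C)$ is \emph{perfect at level $m$} if $I_{\alpha(C)}$ agrees in all
degrees $\le m$ with $I_{D_1}+\dots+I_{D_q}+J_S$, for some effective divisors $D_i$ on
$S$ with $I_{\alpha(D_i)}=I_{\alpha(C)}$. The zero divisor, whose ideal is the unit
ideal, is allowed.
\end{enumerate}

Let $s(C)$ be the least degree of a surface through $C$, and let
$e(C)=\max\{n : H^1(\cO_C(n))\neq0\}$. Our aim is to give a simpler proof of the main
theorem of Cifani, Pirola and Schlesinger, on arithmetically Cohen-Macaulay (ACM)
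curves.

\begin{thm}[{\cite[Theorem 1.1]{CPS}}]\label{main}
Let $S\subset\bP^3(\bC)$ be a smooth surface of degree $s$, and let $C\subset S$ be an
ACM curve.
\begin{enumerate}
\item If $s\ge 2e(C)+8-s(C)$, then $I_{\alpha(C)}$ reconstructs $C$ at level $e(C)+3$.
\item For any $s$, the class $\alpha(C)$ is perfect at every level.
\end{enumerate}
\end{thm}

In \cite{CPS} the two parts have separate proofs, both based on work of Ellingsrud and
Peskine \cite{EP}. For (1), the class $\alpha(C)$ is compared with the extension class
of the normal bundle sequence of $C\subset S\subset\bP^3$, and the sections of the
normal bundle of $C$ are then controlled by an exact sequence from \cite{Ell}. Part (2)
is deduced from \cite[Proposition 1.16]{EP}, which is quoted without proof. That
proposition describes $I_{\alpha(C)}$ both as an ideal of submaximal minors and through
the image of a multiplication map. For a complete proof of the first description,
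\cite[Remark 4.7]{CPS} refers to Kleppe and Mir\'o-Roig \cite{KM}.

Here both parts come from one formula, which we prove from the definition of
$\alpha(C)$. Let $f$ be the equation of $S$, write $I_C=(f,h_1,\dots,h_q)$, and let
$C+D_i$ be the divisor cut on $S$ by $h_i$. Then
\begin{equation}\label{formula}
I_{\alpha(C)}=I_{D_1}+\dots+I_{D_q}.
\end{equation}
The reason is that $\alpha(C)$ is the image of $1$ under two successive connecting
homomorphisms. The right hand side of \eqref{formula} is the kernel of the first, and
the second is injective when $C$ is ACM. Part (2) is then immediate, and part (1)
follows by adjunction. The normal bundle of $C$ in $\bP^3$ and determinantal ideals
play no role. Besides Serre duality, we need only the Auslander--Buchsbaum formula and
Castelnuovo--Mumford regularity.

Formula \eqref{formula} is equivalent to the second description of Ellingsrud and
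Peskine, as reported in \cite[Proposition 4.6(2)]{CPS}; we rely on \cite{CPS} for the
contents of \cite{EP}. What we contribute is the direct proof, and the observation that
the formula also gives (1). The ingredients have antecedents too. Sequence
\eqref{four} below comes from Eisenbud's periodic resolutions \cite{Eis}, and Mohan
Kumar, Rao and Ravindra \cite[Section 2]{MRR} used it, with the same two connecting
maps, to study ACM bundles of rank two. Lemma \ref{key} is an elementary instance of
the principle that the obstruction to extending a sheaf to a thickening is the product
of an Atiyah class and a Kodaira--Spencer class \cite{Ill,HT}. Favero and Kelly
\cite{FK} give related \v{C}ech formulas for the Chern character of any ACM bundle on
a smooth hypersurface. Finally, modulo $f$ the sum in \eqref{formula} is a trace ideal,
and such ideals are known to be related to annihilators of Ext modules; see for example
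\cite{Dey}. We use none of these results in the proofs.

For completeness we also reprove the second theorem of \cite{CPS}, which shows that
the ACM hypothesis cannot be dropped from part (2).

\begin{thm}[{\cite[Theorem 1.2]{CPS}}]\label{quartic}
If $C$ is a smooth rational quartic curve on a smooth quartic surface
$S\subset\bP^3$, then $\alpha(C)$ is not perfect at level $3$.
\end{thm}

Section \ref{s2} fixes notation, and Section \ref{s3} contains the cochain
computation, which is valid for every curve. In Section \ref{s4} we deduce
\eqref{formula} and the two parts of Theorem \ref{main}, stated there as Theorems
\ref{reconstruction} and \ref{perfect}. Section \ref{s5}, which is independent of
Sections \ref{s3} and \ref{s4}, proves Theorem \ref{quartic}.

\section{Preliminaries}\label{s2}

Let $R=\bC[x_0,\dots,x_3]$, and write
$H^i_*(\cF)=\bigoplus_{n\in\bZ}H^i(\cF(n))$ for a coherent sheaf $\cF$ on $\bP^3$.
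Throughout, $S$ is a smooth surface of degree $s$, with equation $f$, ideal sheaf
$\sI$ and plane section $H$. A \emph{curve} is a nonzero effective divisor on $S$; it
may be reducible or nonreduced. We have $\omega_S=\cO_S(s-4)$ and
$H^0_*(\cO_S)=R/(f)$, and $H^0_*(\cO_S(-D))=I_D/(f)$ for every effective divisor $D$.

Let $\cL$ be an invertible sheaf on $S$ with local generators $\ell_i$, and write
$\ell_j=u_{ij}\ell_i$. Its Chern class $c(\cL)\in H^1(\Omega^1_S)$ is represented by
the cocycle $(du_{ij}/u_{ij})$. The cohomology class of a divisor $D$ is
$\eta_D=c(\cO_S(D))$; see \cite[III, Ex.~7.4]{Har}. Other conventions change $\eta_D$
by a nonzero constant, which does not affect annihilators. The conormal sequence
\begin{equation}\label{conormal}
0\to \sI/\sI^2\cong\cO_S(-s)\xrightarrow{\ d\ }\Omega^1_{\bP^3}|_S\to\Omega^1_S\to0
\end{equation}
has a connecting homomorphism $\delta\colon H^1(\Omega^1_S)\to H^2(\cO_S(-s))$.

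\begin{defn}\label{def}
For a divisor $D$ on $S$, put $\alpha(D)=\delta(\eta_D)$. The ideal
$I_{\alpha(D)}\subseteq R$ is the annihilator of the element $\alpha(D)$ of the
$R$-module $H^2_*(\cO_S)$.
\end{defn}

By Serre duality $\alpha(D)$ is a linear form on $H^0(\cO_S(2s-4))$, and $g\in R_n$
annihilates it if and only if this form vanishes on $g\cdot H^0(\cO_S(2s-4-n))$. So
Definition \ref{def} agrees with \cite[Definition 2.1]{CPS}.

The map $\alpha$ is additive and depends only on the linear equivalence class. We have
$\alpha(H)=0$, because $\eta_H$ comes from $H^1(\Omega^1_{\bP^3})$. Moreover
\begin{equation}\label{jacobian}
J_S\subseteq I_{\alpha(D)}.
\end{equation}
Indeed, multiplication by $\partial f/\partial x_k$ factors as
$\cO_S(-s)\to\Omega^1_{\bP^3}|_S\to\cO_S(-1)$, where the second map is contraction
with $\partial/\partial x_k$, and the image of $\delta$ goes to zero in
$H^2(\Omega^1_{\bP^3}|_S)$.

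\section{Computation of the class}\label{s3}

The next lemma recovers $\alpha(C)$ from any presentation of $\cO_S(-C)$ on $\bP^3$.

\begin{lem}\label{key}
Let $C$ be a curve on $S$ and $\cL=\cO_S(-C)$. Let
$0\to\cG\to\cF\xrightarrow{\pi}\cL\to0$ be an exact sequence of coherent sheaves on
$\bP^3$, with $\cF$ locally free. Tensoring with $\cL^{-1}$ gives an exact sequence on
$S$
\begin{equation}\label{four}
0\to\cO_S(-s)\to\cG\otimes\cL^{-1}\to\cF\otimes\cL^{-1}\to\cO_S\to0 .
\end{equation}
Let $\cK$ be the image of the middle map, and let
\[
H^0_*(\cO_S)\xrightarrow{\ \partial_1\ }H^1_*(\cK)
\xrightarrow{\ \partial_2\ }H^2_*(\cO_S(-s))
\]
be the connecting homomorphisms. Then $\partial_2\partial_1(1)=\alpha(C)$.
\end{lem}

\begin{proof}
Since $\sI\cF\subseteq\cG$, the map $\cG/\sI\cG\to\cF/\sI\cF$ has cokernel $\cL$ and
kernel $\sI\cF/\sI\cG$. As $\sI$ is invertible and $\cF$ is torsion free, this kernel
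is identified with $(\sI/\sI^2)\otimes\cL$ by $tv\mapsto t\otimes\pi(v)$, for local
sections $t$ of $\sI$ and $v$ of $\cF$. This gives \eqref{four}.

Cover $S$ by affine open subsets $U_i$ of $\bP^3$ with sections $v_i\in\cF(U_i)$ such
that $\ell_i=\pi(v_i)$ generates $\cL$ on $U_i\cap S$. Since $U_i\cap U_j$ is affine,
we can choose $u_{ij}\in\cO_{\bP^3}(U_i\cap U_j)$ with $\ell_j=u_{ij}\ell_i$. Then
\[
w_{ij}=v_j-u_{ij}v_i\qquad\text{and}\qquad t_{ijk}=u_{ij}u_{jk}-u_{ik}
\]
are sections of $\cG$ and of $\sI$ respectively, and expanding gives
\begin{equation}\label{identity}
w_{jk}-w_{ik}+u_{jk}w_{ij}=-t_{ijk}v_i .
\end{equation}
We claim that both classes are represented by the cocycle $(-t_{ijk}/u_{ik})$ with
values in $\sI/\sI^2$.

The section $1$ lifts locally to the sections $v_i/\ell_i$ of $\cF\otimes\cL^{-1}$.
The differences $v_j/\ell_j-v_i/\ell_i$ lift to the sections $w_{ij}/\ell_j$ of
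$\cG\otimes\cL^{-1}$. By \eqref{identity}, their coboundary is
\[
\frac{w_{jk}}{\ell_k}-\frac{w_{ik}}{\ell_k}+\frac{w_{ij}}{\ell_j}
=-\frac{t_{ijk}v_i}{\ell_k}.
\]
This corresponds to the section $-t_{ijk}\ell_i/\ell_k=-t_{ijk}/u_{ik}$ of
$\sI/\sI^2$, which proves the claim for $\partial_2\partial_1(1)$.

The cocycle of $c(\cL)$ lifts to the cochain $(du_{ij}/u_{ij})$ of
$\Omega^1_{\bP^3}|_S$. Since $u_{ij}u_{jk}=u_{ik}$ on $S$, its coboundary is
\[
\frac{du_{jk}}{u_{jk}}-\frac{du_{ik}}{u_{ik}}+\frac{du_{ij}}{u_{ij}}
=\frac{dt_{ijk}}{u_{ik}}.
\]
So $\delta(c(\cL))=-\alpha(C)$ is represented by $(t_{ijk}/u_{ik})$, which proves the
claim for $\alpha(C)$.
\end{proof}

\section{Arithmetically Cohen-Macaulay curves}\label{s4}

From now on $C\subset S$ is ACM, that is, the ring $R/I_C$ is Cohen-Macaulay;
equivalently, $H^1_*(\sI_C)=0$. The sequence
$0\to\cO_{\bP^3}(-s)\to\sI_C\to\cO_S(-C)\to0$ then gives $H^1_*(\cO_S(-C))=0$, and
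Serre duality gives
\begin{equation}\label{vanishing}
H^1_*(\cO_S(C))=0.
\end{equation}
Choose forms $h_1,\dots,h_q$, none divisible by $f$, such that
$I_C=(f,h_1,\dots,h_q)$. Let $a_i=\deg h_i$, and let $C+D_i$ be the divisor of $h_i$
on $S$. Thus $D_i$ is effective, possibly zero, and $D_i\sim a_iH-C$.

\begin{prop}\label{sum}
With this notation, $I_{\alpha(C)}=I_{D_1}+\dots+I_{D_q}$.
\end{prop}

\begin{proof}
Apply Lemma \ref{key} to $\cF=\bigoplus\cO_{\bP^3}(-a_i)$ and $\pi=(h_1,\dots,h_q)$.
The kernel $\cG$ is the sheaf associated with the module
\[
\Bigl\{(g_1,\dots,g_q)\in\bigoplus R(-a_i)\ :\ \sum g_ih_i\in(f)\Bigr\},
\]
which is isomorphic to the module of syzygies of $f,h_1,\dots,h_q$. This module is
free, because $R/I_C$ has projective dimension $2$ by the Auslander--Buchsbaum
formula. Hence $\cG\otimes\cL^{-1}$ is a direct sum of twists of $\cO_S(C)$, and
$\partial_2$ is injective by \eqref{vanishing}.

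For a form $g$ we have $g\,\alpha(C)=\partial_2\partial_1(g|_S)$, since the connecting
maps are $R$-linear. So $g\in I_{\alpha(C)}$ if and only if $\partial_1(g|_S)=0$, that
is, if and only if $g|_S$ comes from $H^0_*(\cF\otimes\cL^{-1})$. The $i$-th summand
$\cO_S(C-a_iH)$ of $\cF\otimes\cL^{-1}$ is mapped by $h_i$ isomorphically onto
$\cO_S(-D_i)\subseteq\cO_S$. Therefore the image of $H^0_*(\cF\otimes\cL^{-1})$ in
$R/(f)$ is $\sum I_{D_i}/(f)$.
\end{proof}

\begin{exa}
Suppose $I_C=(h_1,h_2)$ and $f=g_1h_1+g_2h_2$, with $a_1,a_2<s$. Then
$I_{D_1}=(h_1,g_2)$ and $I_{D_2}=(h_2,g_1)$. We recover the equality
$I_{\alpha(C)}=(h_1,h_2,g_1,g_2)$ behind \cite[Example 2.11]{MS}.
\end{exa}

For the reconstruction statement, we check that in low degrees $D_i$ has no equations
other than the obvious ones.

\begin{thm}\label{reconstruction}
Let $C\subset S$ be an ACM curve and $e=e(C)$. Then
\[
I_{\alpha(C),n}=I_{C,n}\qquad\text{for all } n\le s+s(C)-e-5 .
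\]
In particular, if $s\ge2e+8-s(C)$, then $I_{\alpha(C)}$ reconstructs $C$ at level
$e+3$.
\end{thm}

\begin{proof}
By adjunction $\cO_S(C)|_C\cong\omega_C(4-s)$. Restricting
$\cO_S(-D_i)\cong\cO_S(C-a_iH)$ to $C$ therefore gives an exact sequence
\[
0\to\cO_S(-a_i)\xrightarrow{\ h_i\ }\cO_S(-D_i)\to\omega_C(4-s-a_i)\to0 .
\]
The space $H^0(\omega_C(n+4-s-a_i))$ is dual to $H^1(\cO_C(s+a_i-4-n))$. It vanishes
for $n$ in the stated range, because $a_i\ge s(C)$ gives $s+a_i-4-n\ge e+1$. Hence
$I_{D_i,n}=(f,h_i)_n$. Summing over $i$ and using Proposition \ref{sum}, we get
$I_{\alpha(C),n}=I_{C,n}$.

If $s\ge2e+8-s(C)$, this equality holds for all $n\le e+3$. It remains to recall why
$I_C$ is generated in these degrees. By the Castelnuovo--Mumford lemma
\cite[Lecture 14]{Mum}, it is enough that $H^i(\sI_C(e+3-i))=0$ for $i=1,2,3$. For
$i=1$ this holds because $C$ is ACM. For $i=2$ the group is $H^1(\cO_C(e+1))=0$. For
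$i=3$ it is $H^3(\cO_{\bP^3}(e))$, which vanishes because $e\ge-2$. Indeed, an ACM
curve has $H^0(\cO_C(n))=0$ for $n<0$, so that
$h^1(\cO_C(-2))=h^1(\cO_C(-1))+\deg C>0$.
\end{proof}

\begin{thm}\label{perfect}
If $C\subset S$ is an ACM curve, then $\alpha(C)$ is perfect at every level.
\end{thm}

\begin{proof}
From $D_i\sim a_iH-C$ we get $\alpha(D_i)=-\alpha(C)$, so
$I_{\alpha(D_i)}=I_{\alpha(C)}$. Proposition \ref{sum} and \eqref{jacobian} give
$I_{\alpha(C)}=I_{D_1}+\dots+I_{D_q}+J_S$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{A class that is not perfect}\label{s5}

We use the following standard facts about a smooth quartic surface $S$.
Self-intersection numbers are even, an integral curve has self-intersection at least
$-2$, and numerically equivalent divisors are linearly equivalent. The Serre pairing of
the classes $\eta_D$ computes intersection numbers \cite[V, Ex.~1.8]{Har}. Finally
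$\ker\delta=\bC\eta_H$, because the Euler sequence gives
$h^1(\Omega^1_{\bP^3}|_S)=1$.

\begin{proof}[Proof of Theorem \ref{quartic}]
The final dimension count is that of \cite[Section 5]{CPS}; we shorten the search for
the divisors that can contribute to it.

There is exactly one quadric $Q$ through $C$, and it is smooth
\cite[IV, Ex.~6.1]{Har}. Write $Q\cap S=C+C'$. On $Q$, the linked curves $C$ and $C'$
have types $(3,1)$ and $(1,3)$. Each of them therefore lies on only one quadric, and
\[
\dim I_{C,3}=\dim I_{C',3}=4+h^0(\cO_Q(0,2))=7.
\]
Since $C+C'\sim2H$, we also get $h^0(\cO_S(C))=h^0(\cO_S(C'))=1$. Put $E=C-H$. Then
$C\sim H+E$ and $C'\sim H-E$, and
\[
H^2=4,\qquad H\cdot E=0,\qquad E^2=-6 .
\]

Let $D$ be an effective divisor with $I_{\alpha(D)}=I_{\alpha(C)}$, and let $g$ be a
nonzero cubic form in $I_D$. We claim that $g$ lies in $I_C$ or in $I_{C'}$.

The linear forms $\alpha(D)$ and $\alpha(C)$ have the same kernel, so
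$\eta_D=\mu\eta_H+\lambda\eta_E$ with $\mu,\lambda\in\bC$ and $\lambda\ne0$. The
numbers $x=4\mu=D\cdot H$ and $y=6\lambda=-D\cdot E$ are integers, and
$3x^2-2y^2=12D^2$ is divisible by $24$. This forces $4\mid x$ and $6\mid y$, so $\mu$
and $\lambda$ are integers and $D\sim\mu H+\lambda E$.

The divisor of $g$ on $S$ is $D+D'$, with $D'\sim(3-\mu)H-\lambda E$. Neither $D$ nor
$D'$ is zero, as $\lambda\neq0$. Their degrees $4\mu$ and $4(3-\mu)$ are thus
positive, so one of the two divisors has degree $4$. Call it $B$. Then $g\in I_B$, and
$B\sim H+\nu E$ for an integer $\nu\neq0$.

Suppose $|\nu|\ge2$, and write $B=\sum m_i\Gamma_i$ with distinct integral curves
$\Gamma_i$. Then
\[
-2\sum m_i^2\le B^2=4-6\nu^2\le-20 .
\]
As $\sum m_i\le4$, some $m_i$ is at least $3$. Hence $B=3\Gamma+\Gamma'$ for two lines
$\Gamma$ and $\Gamma'$, possibly equal. Computing $B^2$ gives
$\nu^2=4-\Gamma\cdot\Gamma'$. Since $\Gamma\cdot\Gamma'\in\{-2,0,1\}$, we must have
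$\Gamma\cdot\Gamma'=0$ and $\nu=\pm2$. But then
$-6=B\cdot\Gamma=1\pm2E\cdot\Gamma$, which is impossible by parity. So $\nu=\pm1$.
Thus $B$ is linearly equivalent, and hence equal, to $C$ or $C'$. This proves the
claim.

If $\alpha(C)$ were perfect at level $3$, the claim would give
\[
I_{\alpha(C),3}\subseteq I_{C,3}+I_{C',3}+J_{S,3}.
\]
The first two summands share the $4$-dimensional space $I_{Q,3}$, so the right hand
side has dimension at most $7+7-4+4=14$. On the other hand, $I_{\alpha(C),3}$ is
defined in the $20$-dimensional space $R_3$ by the four linear conditions
$\alpha(C)(x_kg)=0$, so it has dimension at least $16$. This is a contradiction.
\end{proof}

\begin{rmk}
In the arXiv version of \cite{CPS}, the classes $(a+1)H-aC$ with $a\ge2$ are discarded
by a coprimality condition on the coefficients $m,n$ of a relation $mC+nD+pH\sim0$.
That condition holds for $(m,n)=(a,1)$, so a further argument is needed. The discussion
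of $|\nu|\ge2$ above supplies it.
\end{rmk}

\end{document}
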